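\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\title[Stable Ulrich bundles on cubic surfaces]
{Stable Ulrich bundles on cubic surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

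\begin{abstract}
Casanellas and Hartshorne determined the first Chern classes of stable
Ulrich bundles on a nonsingular cubic surface and described their moduli
spaces. We give a short proof of their theorem, valid in every
characteristic. Stability comes from one tangent space computation and
the Hodge index theorem, with no induction on the rank. We also correct
one clause of the theorem: the Ulrich bundles are exactly the
$\mu$-stable points of the moduli space of stable bundles. They are dense
in it, but an example shows that they need not fill it.
\end{abstract}

\maketitle

\section{Introduction}

An Ulrich bundle is a vector bundle with no intermediate cohomology whose
module of sections needs as many generators as its rank allows. On a
nonsingular cubic surface, those of rank 2 were classified by Faenzi
\cite{Fa}. Casanellas and Hartshorne treated every rank, first when $c_1$
is a multiple of the hyperplane class \cite{CH1}, and then for arbitrary
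$c_1$ \cite[Theorems 1.1 and 4.3]{CH}. Our purpose is to simplify the
proof of this last result, which we state as follows.

\begin{teo}[Theorem \ref{main}]\label{intro}
Let $X\subset\PP^3$ be a nonsingular cubic surface, $D\in\Pic X$ and
$r\geq2$. A stable Ulrich bundle of rank $r$ with $c_1=D$ exists if and
only if
\begin{itemize}
\item[(1)] $\deg D=3r$, and $0\leq D.L\leq 2r$ for every line $L\subset X$;
\item[(2)] $D.T\geq 2r$ for every twisted cubic $T\subset X$;
\item[(3)] $D$ is not of the form $mD_0$ with $m\geq2$, where
$D_0=(4;2,1^4,0)$ for some presentation of $X$ as a blow-up of $\PP^2$.
\end{itemize}
In that case the moduli space of stable vector bundles of rank $r$ with
$c_1=D$ and $c_2=(D^2-r)/2$ is smooth and irreducible of dimension
$D^2-2r^2+1$. Its Ulrich bundles are exactly its $\mu$-stable bundles,
and they form a dense open subset.
\end{teo}

Here, as in \cite{CH}, ``stable'' is meant in the sense of Gieseker. The
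last sentence differs from \cite{CH}, where every bundle in the moduli
space is said to be Ulrich. That assertion is false for Gieseker stability
(Example \ref{counter}). Theorem \ref{intro} proves it for
$\mu$-stability, and proves all the other assertions for both notions.
We do not discuss the results of \cite{CH} on cubic threefolds.

Both existence proofs in \cite{CH} (Theorem 4.3 and Remark 4.6) raise the
rank of a stable bundle one step at a time, starting from a table in rank
2. They therefore need a twisted cubic whose subtraction preserves all of
(1)--(3), and find it through a standard form for $D$ and an analysis of
five cases. We need to preserve only (1), which is easy, and which shows
that $D$ is a sum of twisted cubics. The Hodge index theorem then gives
$\chi(\FF,\GG)<0$ for every way of writing an Ulrich bundle of class $D$
as an extension of nonzero Ulrich bundles $\FF,\GG$. Such extensions occur
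in codimension at least $-\chi(\FF,\GG)$, so the general Ulrich bundle is
stable. No modular families of simple bundles and no families of
polystable bundles are needed.

From \cite{CH} we keep the irreducibility argument (Proposition
\ref{irred}) and the idea of subtracting a twisted cubic with $D.T$
minimal. Lemma \ref{semist}, formula \eqref{chi} and Theorem \ref{sums}
are also results of that paper. All of these are proved here, the lemma by
the projection method of \cite{CKM}. The codimension estimate is the
method of Dr\'ezet and Le Potier \cite{DL}. Our use of it is modelled on
the theory of quivers, namely on Schofield's criterion for
subrepresentations of a general representation \cite{Sc} and on the
criterion of Le Bruyn and Procesi for simple representations \cite{LP},
which has the same shape as (2) and (3). Using a form of signature $(1,n)$
in such estimates is familiar from sheaves on K3 surfaces.

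Some more general results overlap with the theorem, and we use none of
them. Over $\mathbb{C}$, Walter \cite{Wa} proves irreducibility of moduli
spaces on birationally ruled surfaces, and Levine and Zhang \cite{LZ},
building on work of Rudakov, give an existence criterion for stable
bundles on del Pezzo surfaces in terms of exceptional bundles. The
numerical part of Theorem \ref{sums} is essentially the case $E_6$ of
Chiriv\`\i's formula for the length of a sum of roots
\cite[Theorem A]{Ch}. The fact that $\mu$-stable bundles with our
invariants are Ulrich appears in \cite[Proposition 1.63]{Va}.

Section 2 contains the preliminaries and the codimension estimate. In
section 3 we determine the first Chern classes of Ulrich bundles, and in
section 4 those of the stable ones. The ground field is algebraically
closed, with no assumption on its characteristic.

\section{Generalities on Ulrich bundles and their families}

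This section collects the elementary properties of Ulrich bundles on the
cubic surface $X$, and the one lemma on deformations that we need. We
write $H=-K_X$ for the hyperplane class, $\deg D=D.H$, and
$\mu=\deg/\operatorname{rk}$. Put
$$P(n)=3\binom{n+2}{2}.$$

\begin{defi}
A vector bundle $\EE$ of rank $r$ on $X$ is \textit{Ulrich} if
$H^1_*(\EE)=0$ and $H^0_*(\EE)$ has $3r$ minimal generators, all of
degree $0$.
\end{defi}

Fix a finite linear projection $\pi:X\to\PP^2$. We use the standard
characterization \cite[Proposition 2.1]{ES}, \cite[\S2]{Be}: a coherent
sheaf $\EE$ on $X$ is an Ulrich bundle if and only if $\pi_*\EE$ is a
trivial bundle, if and only if all cohomology groups of $\EE(-1)$ and
$\EE(-2)$ vanish.

Thus being Ulrich is an open condition in flat families. An Ulrich bundle
$\EE$ of rank $r$ is globally generated and has Hilbert polynomial $rP$,
and $\EE^\vee(2)$ is again Ulrich by Serre duality. By Riemann--Roch, a
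bundle of rank $r$ has Hilbert polynomial $rP$ exactly when
\begin{equation}\label{chern}
\deg c_1=3r,\qquad c_2=(c_1^2-r)/2.
\end{equation}

\begin{lema}\label{semist}
An Ulrich bundle $\EE$ is semistable. It is stable if and only if it is
$\mu$-stable, if and only if it is not an extension of two nonzero Ulrich
bundles.
\end{lema}

\begin{proof}
Let $\GG=\EE/\FF$ be a torsion-free quotient of rank $t>0$. Then
$\pi_*\GG$ is torsion-free and globally generated, so it contains a
subsheaf $\OO_{\PP^2}^{3t}$ of full rank. Since $\pi_*$ preserves Hilbert
polynomials, Riemann--Roch gives $\deg\GG-3t=\deg\pi_*\GG\geq0$. If
equality holds, the inclusion $\OO_{\PP^2}^{3t}\subset\pi_*\GG$ is an
equality outside a finite set, and hence everywhere, as one sees by taking
double duals. Then $\pi_*\FF$, the kernel of a surjection of trivial
bundles, is trivial too. So either $\mu(\GG)>3=\mu(\EE)$, or $\FF$ and
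$\GG$ are both Ulrich and $\GG$ has Hilbert polynomial $tP$. All the
assertions follow.
\end{proof}

Define a symmetric bilinear form on $\Pic X$ by
$$\pr AB=A.B-\tfrac29(\deg A)(\deg B).$$
Let $\FF,\GG$ be bundles with Hilbert polynomials $sP,tP$ and first Chern
classes $A,B$. By \eqref{chern}, $\FF^\vee\otimes\GG$ has degree $0$ and
$\operatorname{ch}_2=st-A.B$. Writing
$\chi(\FF,\GG)=\chi(\FF^\vee\otimes\GG)$, we get from Riemann--Roch
\begin{equation}\label{chi}
\chi(\FF,\GG)=2st-A.B=-\pr AB.
\end{equation}
For any two $\mu$-semistable bundles $\FF,\GG$ of the same slope, Serre
duality gives
\begin{equation}\label{ext2}
\Ext^2(\FF,\GG)=\Hom(\GG,\FF(-1))^*=0.
\end{equation}

Now fix $r\geq2$ and a class $D$ of degree $3r$. We recall the usual
parameter space for semistable vector bundles of rank $r$ with $c_1=D$
and $c_2=(D^2-r)/2$; see \cite[Chapter 4]{HL}, and \cite{Mar} for
arbitrary characteristic. Choose $N$ so that all these bundles are
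$N$-regular, and put $\VV=\OO_X(-N)^{rP(N)}$. Let $R$ be the open
subscheme of the Quot scheme of $\VV$ whose points $x$ are the quotients
$\VV\to\EE_x$ such that $\EE_x$ is one of these bundles and
$H^0(\VV(N))\to H^0(\EE_x(N))$ is bijective. The Ulrich bundles and the
stable bundles form open subsets $R^U$ and $R^s$. The moduli space $M^s$
of stable bundles is a geometric quotient of $R^s$.

At a point $\EE=\VV/\KK$ of $R$ we have $\Ext^i(\VV,\EE)=0$ for $i>0$.
Hence the obstruction space $\Ext^1(\KK,\EE)\cong\Ext^2(\EE,\EE)$ is zero,
and the Kodaira--Spencer map
$$T_xR=\Hom(\KK,\EE)\lra\Ext^1(\EE,\EE)$$
is surjective. In particular $R$ is smooth, of the same dimension
$\chi(\KK,\EE)$ at every point.

\begin{lema}\label{quot}
Fix a polynomial $p$, and consider exact sequences of nonzero vector
bundles
$$0\lra\FF\lra\EE_x\lra\GG\lra0,\qquad x\in R,$$
in which $\GG$ has slope $3$ and Hilbert polynomial $p$.
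\begin{itemize}
\item[(a)] The points $x$ admitting such a sequence with $\chi(\FF,\GG)<0$
form a nowhere dense subset of $R$.
\item[(b)] If $x$ admits such a sequence with $\Ext^1(\FF,\GG)=0$, then
$\EE_y$ has a quotient sheaf with Hilbert polynomial $p$ for every $y$ in
the irreducible component of $R$ through $x$.
\end{itemize}
\end{lema}

\begin{proof}
Let $f:Q\to R$ be the relative Quot scheme of quotients of the $\EE_x$
with Hilbert polynomial $p$. It is projective over $R$, and a sequence as
above is a point $q\in Q$. When a deformation of $\EE_x$ is lifted along a
small extension of Artin rings, a deformation of the subbundle $\FF$ lifts
locally on $X$, and the local liftings form a torsor under
$\FF^\vee\otimes\GG$. This gives two standard facts
(\cite[2.2.7]{HL}, \cite[4.4.4]{Se}, \cite[\S1]{DL}). First, $f$ is smooth
at $q$ if $\Ext^1(\FF,\GG)=0$. Second, there is an exact sequence
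$$0\lra\Hom(\FF,\GG)\lra T_qQ\lra T_xR\lra\Ext^1(\FF,\GG),$$
whose last map is, up to sign, the composite
$$T_xR\lra\Ext^1(\EE_x,\EE_x)\lra\Ext^1(\EE_x,\GG)\lra\Ext^1(\FF,\GG).$$

(a) The bundles $\FF,\EE_x,\GG$ are all $\mu$-semistable of slope $3$, so
$\Ext^2(\EE_x,\FF)=\Ext^2(\GG,\GG)=0$ by \eqref{ext2}. Therefore the three
maps in the composite are surjective. As $\Ext^2(\FF,\GG)=0$ too,
$$\dim T_qQ=\dim R+\chi(\FF,\GG)<\dim R.$$
So $x$ lies in the image of one of the finitely many components of $Q$ of
dimension less than $\dim R$.

(b) The image of $f$ is closed, and it contains a neighborhood of $x$
because $f$ is smooth at $q$.
\end{proof}

\section{Existence of Ulrich bundles}

We first show that the Ulrich bundles of a given class form an irreducible
family. We then show that the classes which occur are the sums of twisted
cubics.

\begin{prop}\label{irred}
If $R^U$ is nonempty, it is irreducible.
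\end{prop}

\begin{proof}
We follow \cite[3.1]{CH}. Let $\EE$ be a bundle in $R^U$. It is globally
generated, and the $r\times(r-1)$ matrices of less than maximal rank have
codimension 2. So $r-1$ general sections are independent outside a finite
set, and give an exact sequence
$$0\lra\OO_X^{r-1}\lra\EE\lra\JJ_Z(D)\lra0$$
with $Z$ of length $n=c_2(\EE)=(D^2-r)/2$. Since $H^0(\EE(-1))$ and
$H^1(\OO_X(-1))$ vanish, $Z$ belongs to the open subset
$W\subset\operatorname{Hilb}^nX$ defined by $H^0(\JJ_Z(D-H))=0$. The
Hilbert scheme of points on a nonsingular irreducible surface is
irreducible \cite{Fo}, hence so is $W$.

For every $Z\in W$ we have $\Hom(\JJ_Z(D),\OO_X)=0$ because $\deg D>0$,
and $\Ext^2(\JJ_Z(D),\OO_X)=0$ by duality. Therefore the spaces
$\Ext^1(\JJ_Z(D),\OO_X^{r-1})$ form a vector bundle over $W$, whose total
space carries a universal extension \cite{La}. The open subset $S$ where
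the middle term $\EE_s$ is Ulrich is irreducible. So is the bundle of
bases of the spaces $H^0(\EE_s(N))$ over $S$, and this maps onto $R^U$.
\end{proof}

We recall some classical facts \cite[V, \S4]{Ha}, \cite[Chapter IV]{Man}.
The classes of twisted cubics on $X$ are the classes $T$ with $T^2=1$ and
$\deg T=3$. For each of them there is a presentation of $X$ as a blow-up
of $\PP^2$ in which $T=(1;0^6)$ and $H=(3;1^6)$. The 27 lines
$E_i,F_{ij},G_i$ generate $\Pic X$, and $D=(a;b_1,\dots,b_6)$ satisfies
$$D.E_i=b_i,\qquad D.F_{ij}=a-b_i-b_j,\qquad
D.G_i=2a-\sum_{j\neq i}b_j.$$

The line bundle $\OO_X(T)$ is Ulrich. Indeed, its twists by $-1$ and $-2$
have $\chi=0$ by \eqref{chern}, and they have $h^0=h^2=0$ because $T-H$,
$T-2H$, $-T$ and $H-T$ are nonzero classes of degree at most $0$.

\begin{lema}\label{subtract}
Let $D\neq H$ have degree $3r$, with $r\geq1$, and suppose that
$0\leq D.L\leq2r$ for all lines $L$. If $T$ is any twisted cubic with
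$D.T$ minimal, then $0\leq(D-T).L\leq2r-2$ for all lines $L$.
\end{lema}

\begin{proof}
The involution $T\mapsto2H-T$ permutes the twisted cubics, and
$(2rH-D).(2H-T)=D.T$. So the pair $(2rH-D,2H-T)$ also satisfies the
hypotheses. The lower bound for this pair is the upper bound for $(D,T)$,
so it is enough to prove the lower bound.

Write $T=(1;0^6)$ and $D=(a;b_1,\dots,b_6)$. We know that $b_i\geq0$, and
by symmetry in the indices we have only to show that $D.F_{12}\geq1$ and
$D.G_1\geq2$. Comparing $T$ with the twisted cubic $(2;1^3,0^3)$ and its
permutations gives
\begin{equation}\label{triple}
a\geq b_i+b_j+b_k\qquad\text{for distinct }i,j,k.
\end{equation}

If $D.F_{12}=0$, then $a=b_1+b_2$, and $b_3=\dots=b_6=0$ by
\eqref{triple}. Hence $3r=2a$ and $D.G_1+D.G_2=3a>4r$, contrary to the
hypothesis. Thus $D.F_{ij}\geq1$ for all $i,j$.

For every ordering $i,j,k,l,m$ of $2,\dots,6$ we have
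$$D.G_1=(a-b_i-b_j)+(a-b_k-b_l-b_m)\geq1+0.$$
If $D.G_1=1$, the two summands are $1$ and $0$ for every ordering. Then
$b_2,\dots,b_6$ have a common value $b$ with $a=2b+1=3b$, so $b=1$ and
$a=3$. Now $3r=4-b_1$ forces $b_1=1$, that is $D=H$, which was excluded.
\end{proof}

\begin{teo}\label{sums}
For $D\in\Pic X$ and $r\geq1$ the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is a sum of $r$ twisted cubics;
\item[(ii)] $D=c_1(\EE)$ for an Ulrich bundle $\EE$ of rank $r$;
\item[(iii)] $D\neq H$, $\deg D=3r$, and $0\leq D.L\leq2r$ for all lines
$L$.
\end{itemize}
\end{teo}

\begin{proof}
(i) $\Rightarrow$ (ii). If $D=\sum T_i$, then $\bigoplus\OO_X(T_i)$ will
do.

(ii) $\Rightarrow$ (iii). The degree is given by \eqref{chern}, and
$D\neq H$ because $\OO_X(1)$ is not Ulrich. The classes $D$ and $2rH-D$
are nef because $\EE$ and $\EE^\vee(2)$ are globally generated.

(iii) $\Rightarrow$ (i). Choose $T$ as in Lemma \ref{subtract}. If $r=1$,
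then $(D-T).L=0$ for all lines, so $D=T$. If $r\geq2$, we conclude by
induction unless $D-T=H$. In that case
$D=(4;1^6)=(2;1^3,0^3)+(2;0^3,1^3)$.
\end{proof}

\section{Stable Ulrich bundles}

In this section we show that conditions (2) and (3) force the inequality
required in Lemma \ref{quot}(a), and we deduce the main theorem. We end
with a stable bundle that is not Ulrich.

If $\deg D=3r$ and $T$ is a twisted cubic, then $\pr DT=D.T-2r$. So
condition (2) says that $\pr DT\geq0$, while $\pr TT=-1$.

The classes $D_0$ of condition (3) are the sums $T+T'$ of two twisted
cubics with $T.T'=3$. Indeed, if $T=(1;0^6)$ and $T'=(3;b_1,\dots,b_6)$,
then $T'$ is a twisted cubic exactly when $\sum(b_i-1)=0$ and
$\sum(b_i-1)^2=2$, that is, when $(b_i)$ is a permutation of $(2,1^4,0)$.
Note that $D_0$ is primitive in $\Pic X$ and that $\pr{D_0}{D_0}=0$.

We use the Hodge index theorem in the following form.
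\begin{itemize}
\item[($*$)] \textit{Let $A,B$ have positive degree, with $\pr AA\geq0$,
$\pr BB\geq0$ and $\pr AB\leq0$. Then $A$ and $B$ are proportional, and
$\pr AA=\pr BB=0$.}
\end{itemize}
To see this, write $A=sH+\alpha$ and $B=tH+\beta$ with $s,t>0$ and
$\alpha,\beta$ in $H^\perp\otimes\mathbb{R}$. This space is Euclidean for
the norm $|\alpha|^2=-\alpha^2$. The hypotheses say that $|\alpha|\leq s$,
$|\beta|\leq t$ and $st\leq-\alpha.\beta$. By the Cauchy--Schwarz
inequality, $\alpha/s$ and $\beta/t$ are the same unit vector.

\begin{lema}\label{positive}
Let $D=A+B$, where $A$ and $B$ are nonempty sums of twisted cubics, with
$r$ terms in all. If $D$ satisfies {\rm(2)} and {\rm(3)}, then $\pr AB>0$.
\end{lema}

\begin{proof}
Suppose that $\pr AB\leq0$. By (2) we have
$\pr AA=\pr DA-\pr AB\geq0$, and likewise $\pr BB\geq0$. By ($*$), the
classes $A,B,D$ are proportional and $\pr DD=0$.

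Write $D=\sum T_i$. The numbers $\pr D{T_i}$ are nonnegative with sum
zero, so they all vanish. Since $\pr D{T_1}=0$ and $\pr{T_1}{T_1}=-1$,
some $T_j$ has $\pr{T_j}{T_1}\geq1$. The class $C=T_1+T_j$ then satisfies
$\pr CC\geq0$ and $\pr CD=0$. By ($*$) again, $C$ is proportional to $D$
and $\pr CC=0$, which means that $T_1.T_j=3$. So $C$ is a class $D_0$.
As it is primitive, $A$ and $B$ are positive integer multiples of it.
This contradicts (3).
\end{proof}

\begin{teo}\label{main}
Let $D\in\Pic X$ and $r\geq2$.
\begin{itemize}
\item[(a)] There is a stable Ulrich bundle of rank $r$ with $c_1=D$ if and
only if conditions {\rm(1)--(3)} of Theorem \ref{intro} hold.
\item[(b)] In that case $M^s$ is smooth and irreducible of dimension
$D^2-2r^2+1$. A bundle in $M^s$ is Ulrich if and only if it is
$\mu$-stable, and these bundles form a dense open subset.
\end{itemize}
\end{teo}

\begin{proof}
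(a) Assume (1)--(3). The open set $R^U$ is nonempty by Theorem \ref{sums}.
If $\EE_x$ is Ulrich but not stable, Lemma \ref{semist} gives a sequence
$0\to\FF\to\EE_x\to\GG\to0$ of nonzero Ulrich bundles. The first Chern
classes of $\FF$ and $\GG$ are sums of twisted cubics by Theorem
\ref{sums}, so $\chi(\FF,\GG)<0$ by \eqref{chi} and Lemma \ref{positive}.
By Lemma \ref{quot}(a), applied to $p=P,2P,\dots,(r-1)P$, such points $x$
are nowhere dense. Hence $R^U$ contains a stable bundle.

Conversely, let $\EE$ be a stable Ulrich bundle of rank $r$ with $c_1=D$.
Theorem \ref{sums} gives (1). For a twisted cubic $T$, stability gives
$\Hom(\OO_X(T),\EE)=0$. So by \eqref{chi} and \eqref{ext2},
$$D.T-2r=\dim\Ext^1(\OO_X(T),\EE)\geq0,$$
which is (2).

To prove (3), suppose that $D=mD_0$ with $m\geq2$ and $D_0=T_1+T_2$.
Distinct twisted cubics satisfy $T.T'\geq2$, since $(T-T')^2<0$. As
$D_0.T_1=D_0.T_2=4$, we get $D_0.T\geq4$ for all $T$. Thus $D_0$ satisfies
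(1)--(3) in rank 2, and by the first paragraph it is the class of a stable
Ulrich bundle $\FF$. Put
$$\GG=\bigl(\OO_X(T_1)\oplus\OO_X(T_2)\bigr)^{\oplus(m-1)}.$$
Then $\Hom(\FF,\GG)=0$ by stability and $\chi(\FF,\GG)=0$ by \eqref{chi},
so $\Ext^1(\FF,\GG)=0$ by \eqref{ext2}. Apply Lemma \ref{quot}(b) to the
Ulrich bundle $\FF\oplus\GG$. Since $R^U$ is irreducible, $\EE$ has a
quotient with Hilbert polynomial $(r-2)P$. The kernel has Hilbert
polynomial $2P$, contradicting the stability of $\EE$.

(b) Let $\EE$ be any bundle in $M^s$. Since $\Ext^2(\EE,\EE)=0$, the space
$M^s$ is smooth at $\EE$ with tangent space $\Ext^1(\EE,\EE)$
(\cite[4.5.2]{HL}, \cite[\S6]{Mar}). Its dimension is
$1-\chi(\EE,\EE)=D^2-2r^2+1$.

The Hilbert polynomial of $\OO_X(1)$ is $P+1$. So stability gives
$H^0(\EE(-1))=0$, and hence $H^0(\EE(-2))=0$. If moreover
$\Hom(\EE,\OO_X(1))=0$, then $H^2(\EE(-2))=H^2(\EE(-1))=0$ by duality, and
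$\EE$ is Ulrich because $P(-1)=P(-2)=0$.

Suppose that $\EE$ is not Ulrich, so that there is a nonzero map
$\EE\to\OO_X(1)$. The Hilbert polynomial of its image is at most $P+1$,
and exceeds $P$ by stability. So it equals $P+1$, and we obtain an exact
sequence of vector bundles
$$0\lra\FF\lra\EE\lra\OO_X(1)\lra0.$$
In particular $\EE$ is not $\mu$-stable. Together with Lemma \ref{semist},
this shows that the Ulrich bundles in $M^s$ are the $\mu$-stable ones.
Furthermore,
$$\chi(\FF,\OO_X(1))=\chi(\EE,\OO_X(1))-\chi(\OO_X)=P(-2)-1=-1.$$
So by Lemma \ref{quot}(a) the open set $R^s\cap R^U$ is dense in $R^s$,
and it is irreducible by Proposition \ref{irred}. Passing to the quotient
$M^s$ completes the proof.
\end{proof}

\begin{ex}\label{counter}
\textbf{A stable bundle that is not Ulrich.} Take $r=2$ and $D=D_0$, which
satisfy (1)--(3), and put $C=D_0-H=(1;1,0^4,-1)$. Then $\deg C=3$ and
$C^2=-1$, so $\OO_X(C)$ has Hilbert polynomial $P-1$. In particular
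$\chi(\OO_X(C-H))=-1$, so there is a nonsplit extension
$$0\lra\OO_X(C)\lra\EE\lra\OO_X(1)\lra0.$$
The bundle $\EE$ has $c_1=D_0$ and $c_2=3=(D_0^2-2)/2$.

A saturated subsheaf of rank 1 of $\EE$ is a line bundle. If it lies in
$\OO_X(C)$, its Hilbert polynomial is at most $P-1$. Otherwise it injects
into $\OO_X(1)$, but not isomorphically, since the extension does not
split; so its degree is less than 3. Hence $\EE$ is stable and defines a
point of $M^s$. It is not Ulrich, because $H^2(\EE(-2))$ is dual to
$\Hom(\EE,\OO_X(1))\neq0$.

This is a counterexample to \cite[Lemma 4.4]{CH} and to the last clause of
\cite[Theorem 4.3]{CH}. The proof of that lemma uses the stability of
$\EE^\vee(2)$. Duality preserves $\mu$-stability but not Gieseker
stability, and here $\EE^\vee(2)$ is destabilized by $\OO_X(1)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Be} A. Beauville, \emph{An introduction to Ulrich bundles},
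Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem{CH1} M. Casanellas and R. Hartshorne, \emph{ACM bundles on cubic
surfaces}, J. Eur. Math. Soc. \textbf{13} (2011), 709--731.

\bibitem{CH} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich
bundles}, with an appendix by F. Gei{\ss} and F.-O. Schreyer, Internat. J.
Math. \textbf{23} (2012), 1250083. Statements and numbers are quoted from
arXiv:1102.0878.

\bibitem{Ch} R. Chiriv\`\i, \emph{Root polytope and partitions},
arXiv:1210.8379.

\bibitem{CKM} E. Coskun, R. S. Kulkarni and Y. Mustopa, \emph{On
representations of Clifford algebras of ternary cubic forms},
arXiv:1107.1506.

\bibitem{DL} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et
fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{18} (1985), 193--243.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow
forms via exterior syzygies}, with an appendix by J. Weyman, J. Amer.
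Math. Soc. \textbf{16} (2003), 537--579.

\bibitem{Fa} D. Faenzi, \emph{Rank 2 arithmetically Cohen--Macaulay
bundles on a nonsingular cubic surface}, J. Algebra \textbf{319} (2008),
143--186.

\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{La} H. Lange, \emph{Universal families of extensions}, J. Algebra
\textbf{83} (1983), 101--112.

\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations
of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem{LZ} D. Levine and S. Zhang, \emph{Brill--Noether and existence of
semistable sheaves for del Pezzo surfaces}, arXiv:1910.14060.

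\bibitem{Man} Yu. I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland,
1986.

\bibitem{Mar} M. Maruyama, \emph{Moduli of stable sheaves, II}, J. Math.
Kyoto Univ. \textbf{18} (1978), 557--614.

\bibitem{Sc} A. Schofield, \emph{General representations of quivers},
Proc. London Math. Soc. (3) \textbf{65} (1992), 46--64.

\bibitem{Se} E. Sernesi, \emph{Deformations of algebraic schemes},
Springer, 2006.

\bibitem{Va} R. Vacca, \emph{Ulrich bundles on double coverings of
projective space}, arXiv:2507.09345.

\bibitem{Wa} C. Walter, \emph{Irreducibility of moduli spaces of sheaves
on birationally ruled surfaces}, in Algebraic geometry (Catania,
1993/Barcelona, 1994), Dekker, 1998, 201--211.

\end{thebibliography}

\end{document}
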